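\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\def\Z{\mathbb{Z}}
\def\bm{\mathbf{m}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}
\def\mM{\mathcal{M}}
\def\Aut{\operatorname{Aut}}
\def\sym{\operatorname{sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Dfn}[1]{\emph{#1}}

\title{The sizes of the finite mutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove a formula for the size of the mutation class of every
  quiver or skew-symmetrizable matrix that comes from a marked surface
  or orbifold.  This covers all but finitely many of the finite
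  mutation classes of connected matrices of rank at least three.  For
  surfaces without punctures we also count the Jacobian algebras in
  each derived equivalence class.  The case of the annulus is the
  theorem of Bastian, Prellberg, Rubey and Stump on type $\tilde A_n$.
  Other special cases give the class sizes for the remaining infinite
  series of affine types, which were conjectured by Musiker and Stump.
\end{abstract}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ} are governed by
the mutation of skew-symmetrizable integer matrices, or of quivers if
the matrices are skew-symmetric.  The matrices that can be reached
from a given one, taken up to simultaneous permutation of rows and
columns, form its mutation class.  Felikson, Shapiro and Tumarkin
\cite{FeSTu1,FeSTu2,FeSTu3} determined when this class is finite.
Apart from rank at most two and eighteen exceptional types, a
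connected matrix has a finite mutation class exactly when it comes
from a triangulated surface, as in Fomin, Shapiro and Thurston
\cite{FST}, or from a triangulated orbifold.

The size of the class was found by Torkildsen \cite{Tor} for the disc
(type $A_n$), by Buan and Torkildsen \cite{BT} for the once-punctured
disc (type $D_n$), and by Bastian, Prellberg, Rubey and Stump
\cite{BPRS} for the annulus (type $\tilde A_n$).  The last paper also
counts the cluster-tilted algebras in each of the derived equivalence
classes described by Bastian \cite{Bas}.  Musiker and Stump \cite{MS}
gave the sizes for types $B_n$ and $C_n$ and conjectured formulae for
the other infinite series of affine types.  The exceptional types, and
some individual surfaces, have been enumerated one at a time, see
\cite{MS} and Ladkani \cite[Table~1]{Lad}.

Here we treat all surfaces and orbifolds.  An orbifold is described by
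its \Dfn{type} $\Sigma=(g;\bm;u,v)$.  In this notation $g$ is the
genus, and $u$ and $v$ are the numbers of orbifold points of the two
possible kinds.  The non-empty multiset $\bm=(m_1,\dots,m_n)$ lists
the numbers of marked points on the boundary components, together with
one entry $0$ for each puncture.  We write $m=m_1+\dots+m_n$.  Quivers
correspond to $u=v=0$.  The number of triangles in a triangulation and
the rank of its matrix are
$$
V=4g-4+2n+m+u+v\qquad\text{and}\qquad N=6g-6+3n+m+2u+2v.
$$
We call $\Sigma$ \Dfn{admissible} if $N\geq3$ and $\Sigma$ is not the
thrice-punctured sphere $(0;(0,0,0);0,0)$.  Its mutation class is
denoted by $\mM(\Sigma)$.

Our formula has two ingredients.  The first is a family of numbers
$t_g(\bm;e)$ with $e\geq0$.  We put $t_0(\bm;e)=0$ if $2n+m+e\leq4$,
and otherwise
\begin{align}
  t_0(\bm;e)&=2^{2n+e-4}\,\frac{(2m+3n+2e-8)!!}{(2m+n-2)!!}
  \prod_{i=1}^n\binom{2m_i}{m_i},\label{eq:t0}\\
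  t_g(\bm;e)&=2^{4g-4+2n+m+e}\sum_{\bd}
  \langle\tau_0^e\tau_{d_1}\cdots\tau_{d_n}\rangle_g
  \prod_{i=1}^n\frac{(2m_i+2d_i-1)!!}{m_i!}\qquad(g\geq1).\label{eq:tg}
\end{align}
Here $0!!=(-1)!!=1$, the sum is over all $d_i\geq0$ with
$\sum d_i=3g-3+n+e$, and the brackets are the Witten--Kontsevich
intersection numbers \cite{Wit,Kon}.

The second ingredient records symmetries.  A \Dfn{signature} $S$ of
$\Sigma$ consists of integers $k\geq1$ and $h,e_2,e_3\geq0$ and a
multiset of pairs of integers $(\ell_j,\bar m_j)$, $1\leq j\leq\bar n$,
such that
\begin{enumerate}
\item[(S1)] $k$ divides $u$ and $v$, $e_2=0$ unless $2\mid k$, and
  $e_3=0$ unless $3\mid k$;
\item[(S2)] each $\ell_j$ is a positive divisor of $k$, and taking
  $k/\ell_j$ copies of $\ell_j\bar m_j$ for every $j$ yields $\bm$;
\item[(S3)] $2g-2+n=k\,(2h-2+\bar n+e_2/2+2e_3/3)$.
\end{enumerate}
These conditions force $k\mid3V$, so there are finitely many
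signatures.  Let $\sym(S)$ be the product of
$e_2!\,e_3!\,(u/k)!\,(v/k)!$ and of the factorials of the
multiplicities of the distinct pairs $(\ell_j,\bar m_j)$.  Let
$\Lambda$ be the list consisting of $\ell_1,\dots,\ell_{\bar n}$, of
$e_2$ twos and of $e_3$ threes, and let $L$ be its least common
multiple.  We set
\begin{equation}\label{eq:eps}
  \varepsilon(S)=k^{2h-1}\prod_{\substack{p\mid(k/L)\\p\text{ prime}}}
  \bigl(1-p^{-2h}\bigr)\;\sum_{a=1}^k\;\prod_{\ell\in\Lambda}R_\ell(a),
\end{equation}
where $R_\ell(a)$ is the sum of the $a$-th powers of the primitive
$\ell$-th roots of unity.

\begin{thmA}
  For an admissible type $\Sigma$ we have
  \begin{equation}\label{eq:main}
    |\mM(\Sigma)|=\sum_{S}\frac{\varepsilon(S)}{k\,\sym(S)}\;
    t_h\Bigl(\bar m_1,\dots,\bar m_{\bar n};\ e_2+e_3+\frac{u+v}k\Bigr),
  \end{equation}
  where $S$ runs over the signatures of $\Sigma$, with the following
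  exceptions.
  \begin{itemize}
  \item The once-punctured square, the twice-punctured digon and the
    four-punctured sphere give classes of sizes $6$, $10$ and $4$.
  \item The three \Dfn{Markov types} $(1;(0);0,0)$, $(0;(0);3,0)$ and
    $(0;(0);0,3)$ give a class of size $1$.
  \end{itemize}
\end{thmA}

In genus zero, \eqref{eq:main} reduces to a divisor sum involving only
Euler's function and the products \eqref{eq:t0}, see
Corollary~\ref{cor:planar}.  In higher genus the intersection numbers
are intrinsic to the problem, since they can be recovered from the
class sizes, see Remark~\ref{rmk:recover}.

If there are neither punctures nor orbifold points, a triangulation
$T$ has a gentle Jacobian algebra $A(T)$, see \cite{ABCP}.  A
\Dfn{cap} of $T$ is a triangle with exactly two sides on the boundary.
We write $c_i$ for the number of caps on the $i$-th boundary
component.

\begin{thmB}
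  Let $\Sigma=(g;\bm;0,0)$ with all $m_i\geq1$ and $2g-2+n>0$.  The
  derived equivalence classes of the algebras $A(T)$ of type $\Sigma$
  are indexed by the multisets $\{(m_i,c_i)\}$ with
  $0\leq c_i\leq m_i/2$.  The number of non-isomorphic algebras $A(T)$
  in such a class is given by the sum in \eqref{eq:main}, where the
  numbers $m_i$ and $\bar m_j$ are replaced throughout by vectors
  $(m_i,c_i)$ and $(\bar m_j,\bar c_j)$, and where $t$ is replaced, in
  every genus, by
  \begin{equation}\label{eq:refined}
    t_g(\bm,\bc;e)=2^{g-1+n}\sum_{\bd}
    \langle\tau_0^e\tau_{d_1}\cdots\tau_{d_n}\rangle_g
    \prod_{i=1}^n\frac{2^{m_i-2c_i}\,(m_i+2d_i)!}{c_i!\,(c_i+d_i)!\,(m_i-2c_i)!}.
  \end{equation}
\end{thmB}

The two remaining unpunctured surfaces, the disc and the annulus, are
covered in Remark~\ref{rmk:annulus}.  We do not treat derived
equivalence in the presence of punctures or orbifold points.

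Applied to discs with two special points, Theorem~A proves the general
formulae conjectured in \cite{MS}.  We use Kac's notation for the
affine types.

\begin{cor*}
  Let $m\geq2$, and read $\binom m{m/2}$ as $0$ for odd $m$.  The
  mutation classes of the following affine types have the following
  sizes.
  $$
  \renewcommand{\arraystretch}{1.5}
  \begin{array}{l|c|l}
    \text{type}&\text{rank}&\text{size}\\\hline
    D^{(1)}_{m+2}\quad(m\geq3)&m+3&2\binom{2m}m+\binom m{m/2}\\
    B^{(1)}_{m+1},\ A^{(2)}_{2m+1}&m+2&2\binom{2m}m\\
    C^{(1)}_{m},\ D^{(2)}_{m+1}&m+1&\frac12\binom{2m}m+\frac12\binom m{m/2}\\
    A^{(2)}_{2m}&m+1&\binom{2m}m
  \end{array}
  $$
  The class of type $D_4^{(1)}$ has $10$ elements.
\end{cor*}

Section~\ref{sec:prelim} fixes a combinatorial model of
triangulations.  In Section~\ref{sec:grammar} we count them.  The
starting point is that the series $1/(1-B)$ of \cite{BPRS}, which
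counts lists of rooted trees, is the edge weight
$2/(\lambda_i+\lambda_j)$ in Kontsevich's identity for trivalent
ribbon graphs.  This leads to \eqref{eq:t0}, \eqref{eq:tg} and
\eqref{eq:refined}.  For $e=0$, Formula~\eqref{eq:t0} is equivalent to
Krikun's count of rooted planar triangulations \cite{Kri}.  A related
link between maps with simple boundaries and Kontsevich graphs appears
in work of Borot, Charbonnier and Garcia-Failde \cite{BCG}.  We handle
symmetries by the quotient method of Liskovets \cite{Lis} and of
Mednykh and Nedela \cite{MN}, to whom the numbers \eqref{eq:eps} are
due.  Unrooted triangulations of once-punctured closed surfaces were
counted earlier by Bacher and Vdovina \cite{BV}.

In Section~\ref{sec:matrices} we pass from triangulations to matrices
and algebras.  That a quiver determines its triangulation outside some
small cases is known from Gu \cite{Gu}, Bridgeland and Smith \cite{BS},
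and Bucher and Yakimov \cite{BY}.  We need this for matrices of
orbifolds, with the exact list of exceptions, so we give a full proof.
It borrows from \cite{BY} the idea of maximizing the number of arrows.
The corollary is derived at the end of that section.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix mutation}

An integer matrix $B=(b_{ij})$ with $N$ rows and columns is
\Dfn{skew-symmetrizable} if $\delta_ib_{ij}=-\delta_jb_{ji}$ for some
positive numbers $\delta_i$.  We call $N$ its \Dfn{rank}.  The matrix
is \Dfn{connected} if the graph with an edge $ij$ for each
$b_{ij}\neq0$ is connected.  In that case the $\delta_i$ are unique up
to a common factor.  A skew-symmetric matrix is identified with the
quiver having $b_{ij}$ arrows $i\to j$ whenever $b_{ij}>0$.

\begin{Def}
  The \Dfn{mutation} $\mu_k(B)=(b'_{ij})$ is given by $b'_{ij}=-b_{ij}$
  if $k\in\{i,j\}$, and by
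  $b'_{ij}=b_{ij}+\frac12(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)$ otherwise.
  Two matrices are \Dfn{isomorphic} if they differ by a simultaneous
  permutation of rows and columns.  The \Dfn{mutation class} of $B$ is
  the set of isomorphism classes of matrices obtained from $B$ by
  repeated mutation.
\end{Def}

\subsection{Mutation classes of surfaces and orbifolds}

\begin{Def}
  A \Dfn{triangulation} $T$ consists of a finite non-empty set of
  \Dfn{sides}, a permutation $\sigma$ of the sides whose cycles all
  have length three, and an involution $\iota$, such that $\sigma$ and
  $\iota$ together act transitively.  The cycles of $\sigma$ are the
  \Dfn{triangles}, the $2$-cycles of $\iota$ are the \Dfn{ordinary
  arcs}, and the fixed points of $\iota$ are the \Dfn{legs}.  Each leg
  is declared to be a \Dfn{boundary side}, a \Dfn{pending arc of the
  first kind} or a \Dfn{pending arc of the second kind}.  Isomorphisms
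  are bijections of sides that respect all of these data.
\end{Def}

To see the orbifold, glue oriented triangles along the ordinary arcs,
and fold each pending side at its midpoint, which becomes an orbifold
point.  This identifies our triangulations with the ideal
triangulations of \cite{FST,FeSTu3} up to orientation-preserving
homeomorphism.  The two kinds are the two weights of orbifold points
in \cite{FeSTu3}.

Dually, $T$ is a connected ribbon graph with one trivalent vertex for
each triangle, one edge for each ordinary arc, and a dangling
half-edge for each leg.  It is cellularly embedded in a closed
oriented surface of some genus $g$.  Its faces are the cycles of
$\iota\sigma$.  We call them \Dfn{holes}, and the \Dfn{length} of a
hole is the length of the cycle.  If the $i$-th hole contains $m_i$
boundary sides, and there are $u$ and $v$ pending arcs of the two
kinds, then $T$ has type $(g;\bm;u,v)$.  Holes with $m_i=0$ are
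\Dfn{punctures}.  Every type with $V\geq1$ has a triangulation.  The
two boundary sides of a cap lie in the same hole, so
$c_i\leq\lfloor m_i/2\rfloor$.

Once the arcs are labelled, we write $T$ as a multiset of cyclically
ordered triples, with the symbol $\partial$ for every boundary side.
An ordinary arc occurs twice and a pending arc once.  A triangle
without $\partial$ is \Dfn{internal}.  A triangle $(r,r,l)$ is
\Dfn{self-folded}, with \Dfn{radius} $r$ and \Dfn{noose} $l$.  If the
type is admissible, every noose is an ordinary arc whose other
triangle is not self-folded.

\begin{Def}
  Let $T$ have admissible type.  Let $\pi$ send each radius to its
  noose and fix all other arcs.  For every triangle that is not
  self-folded, and all arcs $i,j$ such that $\pi(j)$ follows $\pi(i)$
  in this triangle, draw an arrow $i\to j$.  Then cancel opposite
  arrows in pairs.  The result is the quiver $Q(T)$.  The matrix
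  $B(T)$ is obtained from the skew-symmetric matrix of $Q(T)$ by
  doubling the rows of the pending arcs of the first kind and the
  columns of the pending arcs of the second kind.
\end{Def}

The \Dfn{flip} $f_k$ is defined for every arc $k$ that is not a
radius.  If $k$ is ordinary, it replaces $(k,a,b),(k,c,d)$ by
$(k,b,c),(k,d,a)$.  If $k$ is pending, it replaces $(k,a,b)$ by
$(k,b,a)$.  It is an involution and preserves the type.  We rely on
the following results.

\begin{thm}\label{thm:known}\leavevmode
  \begin{enumerate}
  \item \textup{(\cite{FST}, \cite[Section~4]{FeSTu3})} We have
    $B(f_kT)=\mu_k(B(T))$.  Up to isomorphism, any two triangulations
    of the same admissible type are connected by flips.
  \item \textup{(\cite[Theorem~6.1]{FeSTu1},
    \cite[Theorem~5.13]{FeSTu2}, \cite{FeSTu3})} A connected
    skew-symmetrizable matrix of rank at least three has a finite
    mutation class if and only if it is of the form $B(T)$, or its
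    diagram lies in one of eighteen exceptional mutation classes.
  \end{enumerate}
\end{thm}

A \Dfn{swap} exchanges the labels of a radius and its noose.  It does
not change $B(T)$, and swaps in different self-folded triangles
involve disjoint pairs of labels.  Mutation at a radius is therefore
realized by a swap followed by a flip.  Hence the matrices $B(T)$ with
$T$ of type $\Sigma$ form exactly one mutation class, which is
$\mM(\Sigma)$.

\section{A Grammar for Triangulations}\label{sec:grammar}

In this section we work with the ribbon graphs.  The \Dfn{weighted
number} of a family of objects is the sum of $1/|\Aut|$ over its
isomorphism classes.  We first compute weighted numbers, and then
remove the weights.

\subsection{A recursive description of graphs with legs}

Consider connected trivalent ribbon graphs, with at least one vertex,
whose legs are either boundary sides or \Dfn{free}.  Let
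$W_g(\bm,\bc;e)$ be the weighted number of such graphs of genus $g$
with $e$ numbered free legs and $n$ numbered holes, where the $i$-th
hole has $m_i$ boundary sides and $c_i$ caps.  Let $W_g(\bm;e)$ be the
sum of these numbers over all $\bc$, and put
$$
F_{g,n}=\sum_{\bm,\bc,e}W_g(\bm,\bc;e)\,\frac{w^e}{e!}\prod_{i=1}^nx_i^{m_i}y_i^{c_i}.
$$

A rooted tree growing into the $i$-th hole is one of the following:
\begin{itemize}
\item a boundary side;
\item a free leg;
\item a vertex carrying an ordered pair of rooted trees.  The vertex
  is a cap exactly if both trees are boundary sides.
\end{itemize}
The generating function of these trees thus satisfies
$A_i=x_i+w+A_i^2+(y_i-1)x_i^2$, so that
$$
A_i=\frac{1-\lambda_i}2,\qquad
\lambda_i=\sqrt{(1-2x_i)^2-4y_ix_i^2-4w}.
$$
An edge with the holes $i$ and $j$ on its two sides, where $i=j$ is
allowed, can be decorated with a finite list of trees, each growing to
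one side or the other.  Such lists are counted by
\begin{equation}\label{eq:edge}
  \frac1{1-A_i-A_j}=\frac2{\lambda_i+\lambda_j}.
\end{equation}
For $w=0$, the series $A_1+A_2$ is the series $B$ of \cite{BPRS}.

We need three facts on the numbers
$\langle\tau_\bd\rangle_g=\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g
=\int_{\overline{M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$, where
$2g-2+n>0$.  The first is Kontsevich's identity \cite[Section~3]{Kon},
\begin{equation}\label{eq:kon}
  \sum_\Gamma\frac1{|\Aut\Gamma|}\prod_{\text{edges}}\frac2{\lambda_i+\lambda_j}
  =2^{4g-4+2n}\sum_\bd\langle\tau_\bd\rangle_g
  \prod_{i=1}^n\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}.
\end{equation}
Here $\Gamma$ runs over the connected trivalent ribbon graphs of genus
$g$ with $n$ numbered holes and no legs, and $i,j$ are the holes
bordering the edge.  The other two are the string equation and its
consequence in genus zero \cite{Wit}:
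$$
\langle\tau_0\tau_\bd\rangle_g=\sum_{i:\,d_i>0}
\langle\tau_{d_1}\cdots\tau_{d_i-1}\cdots\tau_{d_n}\rangle_g,
\qquad
\langle\tau_\bd\rangle_0=\binom{n-3}{d_1,\dots,d_n}.
$$

\begin{lem}\label{lem:gf}
  If $2g-2+n+e>0$, then
  $$
  \frac{\partial^eF_{g,n}}{\partial w^e}=2^{4g-4+2n+e}\sum_\bd
  \langle\tau_0^e\tau_\bd\rangle_g\prod_{i=1}^n\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}},
  $$
  except that $1$ has to be subtracted on the right if
  $(g,n,e)=(0,1,2)$.
\end{lem}

\begin{proof}
  We begin with the smallest value of $e$ allowed for given $g$ and
  $n$.

  Suppose that $2g-2+n>0$.  Delete all legs of a graph, repeatedly
  delete vertices of degree one, and finally smooth the vertices of
  degree two.  What remains is a graph $\Gamma$ as in \eqref{eq:kon}.
  The original graph is $\Gamma$ with a list of trees on each edge.
  The isomorphism classes of graphs reducing to $\Gamma$ are the orbits
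  of $\Aut\Gamma$ on these decorations, and their automorphism groups
  are the stabilizers.  By \eqref{eq:edge}, $F_{g,n}$ is therefore the
  left hand side of \eqref{eq:kon}.  This is the claim for $e=0$.

  For $(g,n)=(0,2)$ a graph is a cycle of trees, oriented by the
  numbering of the holes.  Hence
  \begin{equation}\label{eq:log}
    F_{0,2}=\sum_{s\geq1}\frac{(A_1+A_2)^s}s=\log\frac2{\lambda_1+\lambda_2}.
  \end{equation}
  Since $\partial\lambda_i/\partial w=-2/\lambda_i$, we get
  $\partial F_{0,2}/\partial w=2/(\lambda_1\lambda_2)$.  This is the
  claim for $e=1$.

  For $(g,n)=(0,1)$ a graph is a tree.  If two free legs are
  distinguished, it is a non-empty list of trees along the path from
  the first to the second.  Hence
  $\partial^2F_{0,1}/\partial w^2=1/\lambda_1-1$, which is the claim
  for $e=2$.

  Finally we have
  $$
  \frac{\partial}{\partial w}\,\frac{(2d-1)!!}{\lambda_i^{2d+1}}
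  =2\,\frac{(2d+1)!!}{\lambda_i^{2d+3}},
  $$
  so the step from $e$ to $e+1$ is the string equation.
\end{proof}

\begin{lem}\label{lem:coeff}
  We have $W_g(\bm;e)=t_g(\bm;e)$.  If $2g-2+n+e>0$, $m\geq1$ and
  $0\leq c_i\leq m_i/2$, we also have $W_g(\bm,\bc;e)=t_g(\bm,\bc;e)$.
\end{lem}

\begin{proof}
  The graphs have $4g-4+2n+m+e$ vertices.  If this number is not
  positive, both sides of the first identity vanish.  So we may assume
  that it is positive, and then the constant $1$ in Lemma~\ref{lem:gf}
  plays no role.

  Let $2g-2+n+e>0$.  We set $w=0$ in Lemma~\ref{lem:gf} and use
  \begin{equation}\label{eq:binom}
    \frac{(2d-1)!!}{(1-4z)^{d+1/2}}=\sum_{s\geq0}\frac{2^s(2s+2d-1)!!}{s!}\,z^s.
  \end{equation}
  For $y_i=1$ we have $\lambda_i^2=1-4x_i$.  Thus $W_g(\bm;e)$ is the
  right hand side of \eqref{eq:tg}, also when $g=0$.  In that case put
  $D=n+e-3$, and write $(a)_d=a(a+1)\cdots(a+d-1)$.  We have
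  $2^{m_i}(2m_i+2d_i-1)!!/m_i!=\binom{2m_i}{m_i}2^{d_i}(m_i+\frac12)_{d_i}$,
  and Vandermonde's identity gives
  $$
  \sum_\bd\binom D{d_1,\dots,d_n}\prod_i2^{d_i}\bigl(m_i+\tfrac12\bigr)_{d_i}
  =2^D\bigl(m+\tfrac n2\bigr)_D=\frac{(2m+3n+2e-8)!!}{(2m+n-2)!!}.
  $$
  This yields \eqref{eq:t0}.

  Three cases with $g=0$ remain.  For $(n,e)=(2,0)$ the coefficient of
  \eqref{eq:log} is $\frac1{2m}\binom{2m_1}{m_1}\binom{2m_2}{m_2}$ by
  \cite[Lemma~3.3]{BPRS}.  For $(n,e)=(1,1)$ and $(1,0)$, counting
  binary trees gives $C_{m-1}$ and $C_{m-2}/m$, where
  $C_s=\frac1{s+1}\binom{2s}s$.  All three values agree with
  \eqref{eq:t0}.

  For the second identity, write $\lambda_i^2=(1-2x_i)^2(1-4z)$ with
  $z=y_ix_i^2/(1-2x_i)^2$.  By \eqref{eq:binom}, the coefficient of
  $x_i^{m_i}y_i^{c_i}$ in $(2d_i-1)!!\,\lambda_i^{-2d_i-1}$ is
  $$
  \frac{2^{c_i}(2c_i+2d_i-1)!!}{c_i!}\;2^{m_i-2c_i}\binom{m_i+2d_i}{2c_i+2d_i}
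  =\frac{2^{m_i-2c_i-d_i}\,(m_i+2d_i)!}{c_i!\,(c_i+d_i)!\,(m_i-2c_i)!}.
  $$
  As $\sum d_i=3g-3+n+e$, we arrive at \eqref{eq:refined}.
\end{proof}

\subsection{The number of triangulations}

\begin{thm}\label{thm:count}
  Let $\Sigma$ be admissible and not a Markov type.  The number of
  isomorphism classes of triangulations of type $\Sigma$ is the right
  hand side of \eqref{eq:main}.  The number of those with a given
  multiset $\{(m_i,c_i)\}$ is the same sum, formed with the vectors
  $(m_i,c_i)$ and $(\bar m_j,\bar c_j)$, and with
  $W_h(\bar\bm,\bar\bc;\cdot)$ in place of $t_h(\bar\bm;\cdot)$.
\end{thm}

\begin{proof}
  In a finite group, the reciprocals of the orders of the
  centralizers, one for each conjugacy class, add up to $1$.  So the
  number of triangulations equals the weighted number of pairs
  $(T,\alpha)$ with $\alpha\in\Aut T$.

  Fix the order $k$ of $\alpha$.  By transitivity,
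  $\langle\alpha\rangle\cong\Z/k$ acts freely on the sides.  The action
  extends to an orientation-preserving action on the closed surface
  $X$ containing the ribbon graph.  A point with non-trivial
  stabilizer is the centre of a hole, the midpoint of an edge
  (stabilizer of order $2$) or a vertex (stabilizer of order $3$).
  Let $h$ be the genus of $\bar X=X/\langle\alpha\rangle$, and let
  $e_2$ and $e_3$ be the numbers of orbits of such midpoints and
  vertices.  Their images are univalent vertices of the quotient graph
  $\bar T\subset\bar X$.

  We claim that $\bar T$ has a trivalent vertex.  Otherwise the
  subgroup of order $3$ rotates every triangle.  Then $T$ is a single
  triangle with three legs of the same sort, or it consists of two
  triangles glued along all of their sides.  The only admissible types
  of this form are the Markov types.

  Since $\bar T$ is connected, each univalent vertex is adjacent to a
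  trivalent one, and we regard it as the end of a free leg.  So
  $\bar T$ is a trivalent ribbon graph with boundary sides and four
  sorts of free legs: $e_2$ and $e_3$ \Dfn{branch legs} of orders $2$
  and $3$, and $u/k$ and $v/k$ pending arcs.

  Conversely, let such a graph $\bar T\subset\bar X$ be given.  Let $P$
  consist of the centres of its holes and the ends of its branch legs.
  Connected $\Z/k$-coverings of $\bar X\setminus P$ correspond to
  surjective homomorphisms $\rho\colon H_1(\bar X\setminus P)\to\Z/k$.
  We require that $\rho$ sends the loop around the end of each branch
  leg to an element of the order of that leg.  The preimage of $\bar T$
  in the branched covering, with its bivalent vertices smoothed, is
  then a triangulation $T$, and $1\in\Z/k$ acts as an automorphism
  $\alpha$.  The isomorphism classes of pairs $(T,\alpha)$ with
  quotient $\bar T$ are the orbits of $\Aut\bar T$ on these $\rho$.
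  The automorphism group of a pair is an extension of the stabilizer
  of $\rho$ by the deck group $\Z/k$.  Hence each $\rho$ contributes
  $1/(k\,|\Aut\bar T|)$ to the weighted number of pairs.

  Suppose that the $j$-th hole of $\bar T$ has $\bar m_j$ boundary
  sides and $\bar c_j$ caps, and that $\rho$ sends the loop around its
  centre to an element of order $\ell_j$.  The caps of $T$ are exactly
  the preimages of the caps of $\bar T$.  So this hole is covered by
  $k/\ell_j$ holes, each with $\ell_j\bar m_j$ boundary sides and
  $\ell_j\bar c_j$ caps.  This is condition (S2), and (S3) is the
  Riemann--Hurwitz formula.  Thus $T$ has type $\Sigma$ if and only if
  the data of the quotient form a signature $S$ of $\Sigma$.

  Fix $S$.  The weighted number of graphs $\bar T$, with each hole
  marked by its $\ell_j$, is
  $W_h(\bar\bm;e_2+e_3+(u+v)/k)/\sym(S)$, because there are $\sym(S)$
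  ways to number the holes and free legs compatibly with $S$.  The
  same holds with prescribed numbers of caps.

  It remains to count the $\rho$.  The group $H_1(\bar X\setminus P)$
  is generated by $2h$ handle classes and the loops around the points
  of $P$, with the single relation that the loops add up to zero.  By
  orthogonality of characters, there are
  $\frac1k\sum_{a=1}^k\prod_{\ell\in\Lambda}R_\ell(a)$ ways to choose
  images of the loops with the orders $\Lambda$ and with sum zero.
  These images generate the subgroup of order $L$.  So $\rho$ is
  surjective if and only if the images of the handle classes generate
  the quotient $\Z/(k/L)$.  There are
  $k^{2h}\prod_{p\mid(k/L)}(1-p^{-2h})$ such choices.  The number of
  $\rho$ is therefore $\varepsilon(S)$, and Lemma~\ref{lem:coeff}
  completes the proof.
\end{proof}

In genus zero the signatures are easy to list.  Let $k\geq2$ divide
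$u$ and $v$.  A \Dfn{pole} is a non-negative multiple of $k$ or, if
$k\leq3$, the symbol $*$.  An \Dfn{axis} of order $k$ is an ordered
pair of poles such that its integer entries can be removed from the
multiset $\bm$, and every integer $j$ then occurs with a multiplicity
$k\nu_j$ divisible by $k$.  For an axis, let $\bar\bm$ consist of
$\nu_j$ copies of each $j$ and of the integer poles divided by $k$.
Let $\bar e$ be $(u+v)/k$ plus the number of poles equal to $*$.

\begin{cor}\label{cor:planar}
  Let $\Sigma$ be as in Theorem~\ref{thm:count}, with $g=0$, and let
  $n_j$ be the multiplicity of $j$ in $\bm$.  Then the right hand side
  of \eqref{eq:main} equals
  $$
  \frac{t_0(\bm;u+v)}{u!\,v!\,\prod_jn_j!}
  +\sum_{\substack{k\geq2\\k\mid u,\ k\mid v}}\frac{\phi(k)}{2k}
  \sum_{\text{axes of order }k}\frac{t_0(\bar\bm;\bar e)}{(u/k)!\,(v/k)!\,\prod_j\nu_j!},
  $$
  where $\phi$ is Euler's function.
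\end{cor}

\begin{proof}
  The first term belongs to $k=1$.  An orientation-preserving
  homeomorphism of the sphere of order $k\geq2$ is conjugate to a
  rotation.  So a signature with $\varepsilon(S)\neq0$ has $h=0$, two
  entries of $\Lambda$ equal to $k$, and all other entries equal to
  $1$.  For such data (S3) follows from (S2), and
  $\varepsilon(S)=\phi(k)$.  The two entries $k$ give the poles, with
  $*$ standing for a branch leg.  If the poles differ, $S$ corresponds
  to two axes.  If they agree, $S$ corresponds to one axis and
  $\sym(S)$ contains an extra factor $2$.
\end{proof}

\section{From Triangulations to Matrices and Algebras}\label{sec:matrices}

\subsection{Recovering the triangulation}

Fix an admissible type $\Sigma$.  The matrix $B(T)$ is symmetrized by
$\delta_i=1$ for ordinary arcs, and by $\delta_i=\frac12$ and
$\delta_i=2$ for pending arcs of the first and second kind.  The
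product of the $\delta_i$ depends only on $\Sigma$.  Consequently,
\emph{if $B(T)$ is connected, it determines the pending arcs, their
kinds, and the quiver $Q(T)$.}

We call $\Sigma$ \Dfn{small} if $g=0$ and either
\begin{itemize}
\item $u+v=0$ and $\bm$ is one of $(3,0)$, $(4,0)$, $(1,0,0)$,
  $(2,0,0)$, $(0,0,0,0)$, or
\item $u+v=1$ and $\bm$ is one of $(1,0)$, $(2,0)$, $(0,0,0)$.
\end{itemize}
A triangulation is \Dfn{full} if it has no self-folded triangle, no
arrows cancel in the construction of $Q(T)$, and
$c_i=\lfloor m_i/2\rfloor$ for all $i$.  The matrix of a full
triangulation is connected, since any two arcs of a triangle are
joined by an arrow.

\begin{lem}\label{lem:exists}
  If $\Sigma$ is not small, it has a full triangulation.
\end{lem}

\begin{proof}
  A self-folded triangle contains a puncture of length $1$.  If there
  are no self-folded triangles, two opposite arrows come from a
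  puncture of length $2$.  Put $m_i'=\lceil m_i/2\rceil$,
  $m'=\sum m'_i$ and $e=u+v$.  It suffices to find a triangulation of
  type $(g;\bm';u,v)$ whose punctures all have length at least $3$.
  Indeed, we can then glue caps to $\lfloor m_i/2\rfloor$ of the
  boundary sides in the $i$-th hole.

  Joining a new puncture inside a triangle to the three corners
  creates a puncture of length $3$ and shortens no hole.  So we may
  always increase the number $p$ of punctures.  Attaching a leg to the
  middle of an edge of the ribbon graph shortens no hole either.

  Suppose first that $m>0$.  If the type obtained from $(g;\bm';u,v)$
  by omitting the punctures has $V\geq1$, start from any of its
  triangulations.  Otherwise the surface is a disc and $m'+e\leq2$.
  If $m'+e=2$ and $p\geq2$, start from the tetrahedron with one edge
  cut into two legs.  If $m'+e=1$ and $p\geq3$, start from the
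  tetrahedron with one leg attached.  In the remaining cases $\Sigma$
  is small or $N\leq2$.

  Now suppose that $m=0$.  If $g\geq1$ or $e\geq3$, start from any
  triangulation with one puncture; that puncture has length $3V\geq3$.
  If $g=0$, $e=2$ and $p\geq2$, start from $(1,2,3),(1,2,4)$ with $3$
  and $4$ pending, which has two punctures of length $3$.  If $g=0$,
  $e\leq1$ and $p\geq4$, start from the tetrahedron with $e$ legs
  attached.  In the remaining cases $\Sigma$ is small or not
  admissible.
\end{proof}

\begin{lem}\label{lem:full}
  Suppose that $\Sigma$ is not small.  Let $T$ and $T'$ be labelled
  triangulations of type $\Sigma$ with $B(T)=B(T')$.  If $T$ is full,
  then $T'=T$.
\end{lem}

\begin{proof}
  The two triangulations have the same pending arcs, of the same
  kinds, and the same quiver $Q$.

  We first show that $T'$ is full.  Give a triangle the value $3$, $1$
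  or $0$ if it has no, one or two boundary sides.  The total value of
  a triangulation is $3V-2m+\sum c_i$.  Group each self-folded triangle
  with the triangle on the other side of its noose.  Consider a group
  whose central triangle has $s$ arcs, $f$ of them nooses.  If $f=0$,
  the number of arrows drawn for the group equals its value.
  Otherwise we have:
  $$
  \begin{array}{c|cccccc}
    (s,f)&(1,1)&(2,1)&(2,2)&(3,1)&(3,2)&(3,3)\\\hline
    \text{arrows}&0&2&4&5&8&12\\
    \text{value}&3&4&7&6&9&12
  \end{array}
  $$
  The last column occurs only for the four-punctured sphere, which is
  small.  So the quiver of a triangulation of type $\Sigma$ has at most
  $3V-2m+\sum\lfloor m_i/2\rfloor$ arrows, with equality exactly if the
  triangulation is full.  Hence $T'$ is full.  In both $T$ and $T'$,
  the arrows of $Q$ now correspond bijectively to the pairs of
  consecutive arcs in triangles.

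  Next we show that every internal triangle $(i,j,k)$ of $T'$ is a
  triangle of $T$.  Suppose not.  Then the arrows $i\to j\to k\to i$
  come from three different triangles
  $$
  (i,j,x),\qquad(j,k,y),\qquad(k,i,z)
  $$
  of $T$, where each of $x,y,z$ is an arc or $\partial$.  The arcs
  $i,j,k$ already occur twice.  So they are ordinary and differ from
  $x,y,z$.  Comparing the arrows at $j$, at $k$ and at $i$, we see that
  the second triangles of $T'$ at these arcs are
  $$
  (j,x,y),\qquad(k,y,z),\qquad(i,z,x).
  $$
  If $x=y=z=\partial$, then $T$ consists of its three displayed
  triangles and $\bm=(3,0)$.  Otherwise we may assume, by symmetry,
  that $x$ is an arc.  It occurs twice in $T'$, and comparing the
  arrows at $x$ shows that its second triangle in $T$ is $(x,y,z)$.
  We now have four triangles of $T$ in which every arc occurs twice,
  so they make up all of $T$.  According as one, two or three of
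  $x,y,z$ are arcs, $\bm$ is $(4,0)$, $(2,0,0)$ or $(0,0,0,0)$.  In all
  cases $g=u=v=0$, so $\Sigma$ is small, a contradiction.

  By symmetry, the same internal triples occur in $T$ and $T'$.  If one
  of them occurs twice in either triangulation, then $V=2$ and $m=0$,
  and both consist of two copies of this triple.  So the multiplicities
  agree as well.  The remaining arrows $i\to j$ determine the triangles
  $(i,j,\partial)$.  Finally, the caps are determined because each
  ordinary arc occurs twice and each pending arc once.
\end{proof}

\begin{lem}\label{lem:rigid}
  If $\Sigma$ is not small, triangulations of type $\Sigma$ with
  isomorphic matrices are isomorphic.
\end{lem}

\begin{proof}
  Call a labelled triangulation $T$ \Dfn{rigid} if every $T'$ of type
  $\Sigma$ with $B(T')=B(T)$ arises from $T$ by swaps.  By
  Lemmas~\ref{lem:exists} and~\ref{lem:full} there is a rigid
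  triangulation.  By Theorem~\ref{thm:known} it suffices to show that
  flips preserve rigidity.

  Let $T$ be rigid and let $B(U)=B(f_kT)$.  After a swap we may assume
  that $k$ is not a radius of $U$.  Then $B(f_kU)=B(T)$, so $f_kU$
  arises from $T$ by swaps in some set of self-folded triangles.  None
  of these involves $k$, because $k$ is a radius in neither $T$ nor
  $f_kU$.  These triangles therefore survive the flip at $k$, and the
  swaps commute with $f_k$.  Hence $U$ arises from $f_kT$ by swaps.
\end{proof}

\subsection{The number of elements in a mutation class}

\begin{lem}\label{lem:small}
  Let $\Sigma$ be small.  If $u=v=0$ and $\bm$ is $(4,0)$, $(2,0,0)$ or
  $(0,0,0,0)$, then $|\mM(\Sigma)|$ is $6$, $10$ or $4$, respectively.
  Otherwise $|\mM(\Sigma)|$ is the number of triangulations of type
  $\Sigma$.
\end{lem}

\begin{proof}
  Corollary~\ref{cor:planar} gives the following numbers of
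  triangulations, which are upper bounds for $|\mM(\Sigma)|$.
  $$
  \begin{array}{c|ccccc|ccc}
    u+v&\multicolumn{5}{c|}{0}&\multicolumn{3}{c}{1}\\
    \bm&(3,0)&(4,0)&(1,0,0)&(2,0,0)&(0,0,0,0)&(1,0)&(2,0)&(0,0,0)\\\hline
    &4&10&4&14&6&4&12&4
  \end{array}
  $$
  We write $o$ for the pending arc.  Each letter $F$ stands for a
  separate noose together with its self-folded triangle.  A superscript
  $\pm$ allows both cyclic orders of a triple.

  \emph{The types $(3,0)$, $(1,0,0)$ and $(1,0)$.}  Consider the
  triangulations $\{(F,1,\partial),(1,\partial,\partial)\}$,
  $\{(F,F,\partial)\}$ and $\{(F,o,\partial)\}$.  Their matrices also
  belong, respectively, to the hexagon, to the annulus with
  $\bm=(2,2)$, and to the digon with two orbifold points of the kind
  opposite to that of $o$.  These three types are not small.  Each has
  four matrices, by Corollary~\ref{cor:planar} and
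  Lemma~\ref{lem:rigid}.

  \emph{The type $(4,0)$} is $D_4$, which has six quivers \cite{BT}.

  \emph{The type $(2,0)$.}  Here are twelve triangulations.
  $$
  \begin{array}{cll}
    \text{(a)}&(F,1,\partial)^\pm,\ (1,o,\partial)^\pm
      &\text{four stars}\\
    \text{(b)}&(2,3,\partial),\ (3,2,1),\ (1,o,\partial)^\pm
      &\text{two stars}\\
    \text{(c)}&(F,o,1)^\pm,\ (1,\partial,\partial)
      &\text{$5$ arrows, $\deg o=3$, indegree of $o$ is $2$ or $1$}\\
    \text{(d)}&(1,2,o),\ (2,1,3),\ (3,\partial,\partial)
      &\text{an oriented $4$-cycle}\\
    \text{(e)}&(1,2,o),\ (1,2,3),\ (3,\partial,\partial)
      &\text{$6$ arrows, including a double arrow}\\
    \text{(f)}&(1,2,o),\ (2,3,\partial),\ (3,1,\partial)
      &\text{$5$ arrows, $\deg o=2$, two oriented $3$-cycles}\\
    \text{(g)}&(2,1,o),\ (2,3,\partial),\ (3,1,\partial)
      &\text{$5$ arrows, $\deg o=2$, one oriented $3$-cycle}
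  \end{array}
  $$
  Lines (a) and (b) give the six orientations of a star with three
  leaves, one of which is $o$.  The twelve quivers are connected, and
  no two are isomorphic by a map fixing $o$.  So there are twelve
  matrices.

  \emph{The type $(0,0,0)$.}  The four triangulations
  $$
  \{(F,F,o)\},\quad\{(1,2,F),(1,2,o)\},\quad\{(1,2,F),(2,1,o)\},\quad
  \{(1,2,3),(2,1,4),(3,4,o)\}
  $$
  have connected quivers with $8$, $8$, $6$ and $7$ arrows.  Only the
  second has a double arrow.  So there are four matrices.

  \emph{The type $(0,0,0,0)$.}  Replacing $o$ by $F$ duplicates the
  vertex $o$ of the quiver.  The last list then gives four quivers,
  with $12$, $10$, $8$ and $9$ arrows.  The other two triangulations
  have no self-folded triangle.  They are
  $$
  \{(1,2,4),(2,3,5),(3,1,6),(4,5,6)\}\quad\text{and}\quad
  \{(1,2,3),(2,1,4),(5,6,3),(6,5,4)\},
  $$
  and they repeat the first and the third quiver.

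  \emph{The type $(2,0,0)$.}  Replace $o$ by $F$ in (a)--(g).  Lines
  (a) and (b) give the five orientations of a star with four leaves.
  Each of (c)--(g) gives one quiver, with $8$, $6$, $8$, $7$ and $7$
  arrows.  The double arrow distinguishes (e) from (c), and the number
  of oriented $3$-cycles distinguishes (f) from (g).  So we have ten
  different quivers.  The following four triangulations have no
  self-folded triangle.  They are distinguished by the lengths of their
  punctures, shown in the middle column.
  $$
  \begin{array}{lcl}
    (1,2,\partial),\ (2,1,5),\ (3,4,\partial),\ (4,3,5)&2,2&\text{a star}\\
    (1,2,3),\ (2,1,4),\ (3,4,5),\ (5,\partial,\partial)&2,3&\text{the quiver from (g)}\\
    (1,2,3),\ (2,1,4),\ (3,5,\partial),\ (5,4,\partial)&2,4&\text{the quiver from (d)}\\
    (1,2,4),\ (2,3,5),\ (3,1,\partial),\ (4,5,\partial)&3,3&\text{the quiver from (c)}
  \end{array}
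  $$
  This accounts for all fourteen triangulations, so there are exactly
  ten quivers.
\end{proof}

\begin{proof}[Proof of Theorem A]
  The matrix of a Markov type is that of the oriented $3$-cycle with
  double arrows.  Every mutation of this quiver is isomorphic to it, so
  the class has one element.  For all other admissible types, combine
  Theorem~\ref{thm:count} with Lemmas~\ref{lem:rigid}
  and~\ref{lem:small}.
\end{proof}

\begin{eg}
  Take the torus with $\bm=(1,1,1)$ and $u=v=0$.  From
  $\langle\tau_0^2\tau_3\rangle_1=\frac1{24}$ and
  $\langle\tau_0\tau_1\tau_2\rangle_1=\langle\tau_1^3\rangle_1=\frac1{12}$
  we get $t_1(1,1,1;0)=19392$.  Besides $k=1$ there are two signatures,
  both with $k=3$ and the single pair $(1,1)$.  One has $h=1$, $e_3=0$,
  $\varepsilon=8$ and $t_1(1;0)=1$.  The other has $h=0$, $e_3=3$,
  $\varepsilon=2$ and $t_0(1;3)=12$.  The class therefore has
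  $$
  \frac{19392}{3!}+\frac{8\cdot1}3+\frac{2\cdot12}{3\cdot3!}=3236
  $$
  elements, as listed in \cite[Table~1]{Lad}.  Some values in genus
  zero are shown in Table~\ref{tab:numbers}.
\end{eg}

\begin{table}
  \centering
  \begin{tabular}{|c|rrrrr|}
    \hline
    $p\backslash m$&1&2&3&4&5\\\hline
    2&4&10&40&146&504\\
    3&32&132&536&2252&9408\\
    4&336&1604&7632&36484&171360\\
    \hline
  \end{tabular}
  \bigskip
  \caption{Class sizes for the disc with $m$ marked points on the
    boundary and $p$ punctures}
  \label{tab:numbers}
\end{table}

\begin{rmk}\label{rmk:recover}
  Let $n\geq2$, $2g-2+n>0$ and $u=v=0$, and let the $m_i$ be distinct
  primes.  Then (S2) forces $k=1$, so
  $$
  |\mM(\Sigma)|=4^{2g-2+n}\prod_i\binom{2m_i}{m_i}\cdot
  \sum_\bd\langle\tau_\bd\rangle_g\prod_i(2m_i+1)(2m_i+3)\cdots(2m_i+2d_i-1).
  $$
  The products in the sum are linearly independent polynomials in
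  $\bm$, and a polynomial is determined by its values at tuples of
  distinct primes.  So the class sizes determine the intersection
  numbers with $n\geq2$.  Those with $n=1$ then follow from the string
  equation.
\end{rmk}

\subsection{The number of algebras in a derived equivalence class}

Let $K$ be an algebraically closed field, and let $T$ have no
punctures and no pending arcs.  The algebra $A(T)$ is the path algebra
$KQ(T)$ modulo the paths of length two whose arrows come from the same
internal triangle.  It is a finite-dimensional gentle algebra
\cite{ABCP}.

Avella-Alaminos and Geiss \cite{AG} attach to a gentle algebra a
multiset of pairs $(a,b)$ that is invariant under derived equivalence.
We use two results about it.
\begin{itemize}
\item The invariant of $A(T)$ consists of one pair
  $(m_i-c_i,m_i-2c_i)$ for each boundary component and one pair $(0,3)$
  for each internal triangle.  This was shown by David-Roesler and
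  Schiffler \cite{DRS}.
\item Call $\omega=a-b$ the winding number of a pair, and define the
  genus $\gamma$ by $\sum(\omega+2)=4-4\gamma$.  Two connected gentle
  algebras with the same invariant are derived equivalent if
  $\gamma=0$, or if $\gamma=1$ and the numbers $\omega+2$ have greatest
  common divisor $1$, or if $\gamma\geq2$ and some $\omega$ is odd.
  This is part of the classification by Amiot, Plamondon and Schroll
  \cite[Theorem~5.4 of the arXiv version]{APS}, which builds on work of
  Lekili and Polishchuk \cite{LP}.
\end{itemize}
The classification statement in Theorem~B is a direct consequence of
these results, and a description of this sort was announced by Ladkani
\cite[Section~2.1]{Lad}.  Our contribution is the enumeration.

\begin{proof}[Proof of Theorem B]
  A triangulation has $4g-4+2n+\sum c_i>0$ internal triangles.  Hence,
  for fixed $\Sigma$, the invariant of $A(T)$ and the multiset
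  $\{(m_i,c_i)\}$ determine each other.  The pair $(0,3)$ occurs, and it
  has $\omega=-3$ and $\omega+2=-1$.  So the invariant determines the
  derived equivalence class.  All values $0\leq c_i\leq m_i/2$ occur:
  take a trivalent graph without legs, and attach $c_i$ caps and
  $m_i-2c_i$ single boundary sides inside its $i$-th hole.

  Isomorphic algebras have isomorphic quivers, and $\Sigma$ is
  admissible and not small.  By Lemma~\ref{lem:rigid}, $A(T)\cong A(T')$
  if and only if $T\cong T'$.  The number we want is therefore given by
  the second part of Theorem~\ref{thm:count}.  By (S3), every signature
  has $2h-2+\bar n+e_2+e_3>0$.  So Lemma~\ref{lem:coeff} allows us to
  replace $W_h$ by \eqref{eq:refined}.
\end{proof}

\begin{rmk}\label{rmk:annulus}
  The same argument applies to the annulus and the disc of rank at
  least three, where $\gamma=0$.  Only the numbers $W_0(\bm,\bc;e)$ with
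  $n+e\leq2$ are not given by \eqref{eq:refined}.  For the annulus they
  are the coefficients of \eqref{eq:log}, computed in
  \cite[Lemma~3.4]{BPRS}, and we recover the main theorem of that
  paper.  Its symmetric quivers correspond to the axis $(*,*)$.  For the
  disc we have $c\geq1$ and $W_0(2,1;1)=1$.  For trees with at least two
  vertices, replacing a cap by a free leg gives
  $c\,W_0(m,c;e)=W_0(m-2,c-1;e+1)$, which supplies the remaining values.
\end{rmk}

\subsection{The number of matrices of affine type}

\begin{proof}[Proof of the Corollary]
  Glue $m$ triangles in a row, each with one boundary side.  Make each
  of the two end sides either a pending arc or the noose of a
  self-folded triangle.  This is a triangulation of a disc with $m$
  marked points on the boundary and two special points.  Its matrix is
  an orientation of a Dynkin diagram in the shape of a path, with a
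  fork at each puncture and a double edge at each orbifold point.  The
  direction of the double edge depends on the kind of the orbifold
  point.  So the four rows of the table belong, in order, to
  \begin{enumerate}
  \item $\bm=(m,0,0)$ and $u=v=0$;
  \item $\bm=(m,0)$ and $u+v=1$;
  \item $\bm=(m)$ and $\{u,v\}=\{0,2\}$;
  \item $\bm=(m)$ and $u=v=1$.
  \end{enumerate}
  The first of these is the twice-punctured digon if $m=2$, and then the
  class has $10$ elements.  In all other cases we apply Theorem~A in the
  form of Corollary~\ref{cor:planar}.  By \eqref{eq:t0},
  $$
  t_0(m,0,0;0)=4\binom{2m}m,\qquad t_0(m,0;1)=2\binom{2m}m,\qquad
  t_0(m;2)=\binom{2m}m.
  $$
  In cases (2) and (4) no $k\geq2$ divides both $u$ and $v$.  So the
  sizes are $t_0(m,0;1)$ and $t_0(m;2)$.  In cases (1) and (3) the entry
  $m$ must be a pole of every axis, and the other pole must be $*$.
  This forces $k=2$ and $m$ even, and there are two such axes.  The
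  sizes are
  $$
  \tfrac12t_0(m,0,0;0)+\tfrac12t_0(m/2,0;1)
  \qquad\text{and}\qquad
  \tfrac12t_0(m;2)+\tfrac12t_0(m/2;2),
  $$
  with the second terms omitted for odd $m$.  These are the stated
  values.
\end{proof}

\end{document}
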